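# A universal invariance principle, with a sharp rate, for the fragmentation of random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete the edges of a uniform tree with prescribed degrees in random order. For every degree sequence, we couple the ranked component masses with the excursion lengths of a drifted bridge with exchangeable increments. The error is at most $Cs^{-1/2}$, where $s^2=\sum(d_i-1)^2$ and $C$ is absolute, and the exponent is optimal. We deduce a necessary and sufficient condition for the fragmentation to converge. It applies to conditioned Galton–Watson trees with any offspring law. We also extend the pathwise coupling of Kortchemski and Thévenin from the Brownian tree to stable trees and inhomogeneous continuum random trees (ICRTs).

## 1. Introduction

### 1.1 Previous results

Aldous and Pitman [AP98] proved that the edge-deletion process of a Cayley tree converges to the Poisson fragmentation of the Brownian tree. Bertoin [B00] represented the limit by a Brownian excursion with drift. Both constructions were extended to ICRTs in [AP00, B01]. The strongest later results that I know of are the following.

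* Berzunza Ojeda and Holmgren [BH, Theorem 1] proved convergence in $\mathbb D(\mathbb R_+,\ell^1)$ for critical Galton–Watson trees in the domain of attraction of a stable law of index $\alpha\in(1,2]$. The limit is Miermont's fragmentation [M]. The tightness proof was completed in [BHJ].
* Berzunza Ojeda, Holmgren and Thévenin [BHT] proved the analogue for prescribed degrees, assuming that the rescaled degrees converge and that the limiting bridge has infinite variation.
* Blanc-Renaudie [BR] proved that trees with prescribed degrees converge to ICRTs, with a weaker form of convergence in the finite variation case.
* Kortchemski and Thévenin [KT] constructed Bertoin's excursion as a function of the Brownian tree and its cuts. They expected an extension to stable trees and possibly ICRTs, and noted that their argument does not apply directly there.

These limit theorems for the ranked masses give sufficient conditions only, and no rates.

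### 1.2 Notation

A *degree sequence* is $d=(d_1,\dots,d_n)\in\mathbb Z_+^n$, $n\ge2$, with sum $n-1$. Put $a_i=d_i-1$ and $s=(\sum a_i^2)^{1/2}$. The number of leaves is $L=1+\sum a_i^+$, so
$$\sqrt L\le s\le L\le n.$$

Let $T_d$ be uniform among rooted plane trees on $\{1,\dots,n\}$ in which $i$ has $d_i$ children. Delete its edges at i.i.d. times, called *clocks*, with
$$\mathbb P(\text{clock}>t)=p:=\frac1{1+ts/n}.$$
Let $F_d(t)$ be the ranked component sizes at time $t$, divided by $n$. When $s=o(n)$, this is asymptotically the usual time scale.

Let $\Theta=\{\theta:\theta_1\ge\theta_2\ge\dots\ge0,\ \sum\theta_i^2\le1\}$, which is compact in the product topology. Put $\sigma=(1-\sum\theta_i^2)^{1/2}$ and
$$X^\theta(u)=\sigma b(u)+\sum_i\theta_i(\mathbf 1_{U_i\le u}-u),\qquad 0\le u\le1 .$$
Here $b$ is a Brownian bridge, the $U_i$ are uniform, and all are independent. We extend $X^\theta$ periodically. We say that $\theta$ has *infinite variation* if $\sigma>0$ or $\sum\theta_i=\infty$. Let $\theta(d)$ be the ranked sequence $(a_i^+/s)$; for it, $\sigma^2=L/s^2$.

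For a 1-periodic càdlàg function $X$ without negative jumps and $t>0$, set
$$f_t(u)=X(u)-tu,\qquad I_t(u)=\inf_{v\le u}f_t(v).$$
Then $I_t$ is continuous and nonincreasing, and $I_t(u+1)=I_t(u)-t$. On the circle $\mathbb R/\mathbb Z$, write $x\approx_t y$ if $I_t(x)-I_t(y)\in t\mathbb Z$. The classes are arcs, and they refine as $t$ increases.

Put $\tau_X(x,y)=\sup\{t:x\approx_ty\}$, with $\sup\emptyset=0$. The *fragmentation of $X$* at time $t$ is the ranked sequence of lengths of the classes of $\{\tau_X>t\}$. After moving the origin to a minimum of $X$, this is the right-continuous version of Bertoin's construction. It is càdlàg in $\ell^\infty$, being uniformly within $1/k$ of the step process obtained by counting the points $j/k$ in each class. We write $F^\theta$ for the fragmentation of $X^\theta$.

On ranked sequences of sum at most 1, the norms $\ell^r$, $1<r\le\infty$, define the same topology. So does
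$$D(x,y)=\sum_i|x_i^2-y_i^2|,$$
because $\|x-y\|_2^2\le D(x,y)\le2\|x-y\|_2$.

### 1.3 New results

**Theorem 1.** There is an absolute constant $C$ with the following property. For every degree sequence $d$, with $\theta=\theta(d)$, the processes $F_d$ and $F^\theta$ can be coupled so that
$$\sup_{t\ge0}\ \mathbb E\,D\big(F_d(t),F^\theta(t)\big)\le Cs^{-1/2}.\tag{1}$$
In the same coupling there is a random increasing homeomorphism $\lambda$ of $\mathbb R_+$ with $|\log(\lambda(t)/t)|\le s^{-1/4}$ for all $t>0$, and
$$\mathbb E\sup_{t\ge0}\|F_d(\lambda(t))-F^\theta(t)\|_\infty\le Cs^{-1/21}.\tag{2}$$
No choice of couplings improves the exponent $1/2$ in (1).

Now let $d^{(n)}$ be random degree sequences of length $n$, with $n\to\infty$ possibly along a subsequence. Given $d^{(n)}$, let $T_n$ have the law of $T_{d^{(n)}}$. Write $s_n=s(d^{(n)})$ and $\theta^{(n)}=\theta(d^{(n)})$. For constants $B_n>0$, let $F_n$ be the fragmentation of $T_n$ in which an edge survives to time $t$ with probability $1/(1+tB_n/n)$.

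**Theorem 2.** Suppose that the number of leaves of $T_n$ tends to infinity in probability. The following are equivalent.

* (a) $F_n$ converges in law in $\mathbb D(\mathbb R_+,\ell^2)$ to a process $F$ such that $F(t)\to0$ a.s. as $t\to\infty$.
* (b) $(s_n/B_n,\theta^{(n)})$ converges in law to some $(S,\theta)$ in $(0,\infty)\times\Theta$.

In that case $F$ has the law of $F^\theta(\cdot/S)$, the fragmentation of $SX^\theta$, and this law determines that of $(S,\theta)$. The convergence holds in $\mathbb D(\mathbb R_+,\ell^1)$ if and only if $\theta$ a.s. has infinite variation.

**Corollary 3.** Let $T_n$ be a Galton–Watson tree conditioned on $n$ vertices, with any offspring law $\mu$ such that $\mu(0)>0$ and $\mu(0)+\mu(1)<1$.

1. Theorem 2 applies. The processes $F_{d^{(n)}}$ are always tight in $\mathbb D(\mathbb R_+,\ell^2)$, and every limit point is a mixture of the $F^\theta$.
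2. In the critical stable case with $\alpha\in(1,2]$, one recovers [BH, Theorem 1].
3. Let $\Lambda$ be slowly varying. Suppose that $\mu$ is critical with $\mu(k)\sim\Lambda(k)k^{-2}$ (index $\alpha=1$), or subcritical with $\mu(k)\sim\Lambda(k)k^{-1-\alpha}$, $\alpha>1$. Then, for the $B_n$ given in §7,
$$\sup_t\big\|F_n(t)-\big(\tfrac1{1+t},0,0,\dots\big)\big\|_2\to0\quad\text{in probability}.$$
4. Suppose that $\mu$ is critical, with variance $v^2$ and finite 16th moment, and take $B_n=v\sqrt n$. Then $F_n$ can be coupled with the Brownian fragmentation $F^0$ so that $\sup_t\mathbb E D(F_n(t),F^0(t))=O(n^{-1/4})$.

For the last result, let the rooted measured tree $(\mathcal T,\rho,\nu)$ and the bridge $X$ be one of the following pairs:

* the $\alpha$-stable tree and the stable bridge, $1<\alpha\le2$, normalized as in [BH];
* the ICRT with a parameter $\theta$ of infinite variation, and $X=X^\theta$.

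Let $u_*$ be the point where $X$ is minimal, and put $X^{\rm exc}=X(u_*+\cdot)-X(u_*)$. Cut $\mathcal T$ by a Poisson process of intensity $dt\otimes\text{length}$. Let $\tau(v,w)$ be the time of the first cut on $[v,w]$, and write $w\prec v$ if that cut lies on $[\rho,v]$.

**Theorem 4.** Almost surely there is a unique càdlàg function $e$ on $[0,1)$ such that
$$e\big(\nu\{w:w\prec v\}\big)=\int_{\{w\prec v\}}\tau(v,w)\,\nu(dw)\qquad\text{for $\nu$-a.e. }v.\tag{3}$$
It is a measurable function of the tree and its cuts, and it has the law of $X^{\rm exc}$. Almost surely, for all $t\ge0$, the ranked masses of the components of $\mathcal T$ at time $t$ equal the fragmentation of $e$ at time $t$.

This extends [KT, Theorem 1.1(i)]; I do not treat their explicit converse construction. Sharpness in Theorem 1 concerns the worst degree sequence. I do not claim that the exponents in (2) or in Corollary 3(4) are optimal.

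We use the Prim encoding of Broutin and Marckert [BM], as do [BH, BHT]. We place it on a circle, in the spirit of parking schemes [CL]. The main step is a two-point estimate, Proposition 9, proved by a switching argument and a Fourier identity.

## 2. Quoted tools

Below, $C$ and $c$ are positive absolute constants, except in the proof of Corollary 3.

**(KMT)** [KMT]. Independent uniforms $U_1,\dots,U_m$ can be coupled with a Brownian bridge $b$ so that, for all $z\ge0$,
$$\mathbb P\Big(\sup_u\Big|\sum_{i\le m}(\mathbf 1_{U_i\le u}-u)-\sqrt m\,b(u)\Big|>C\log m+z\Big)\le Ce^{-cz}.$$

**(Kal)** [Ka, §2]. The law of $X^\theta$ in $\mathbb D[0,1]$ is continuous in $\theta$. Moreover, suppose that $B_n\to\infty$ and that the partial-sum process of the $a_i^{(n)}/B_n$, taken in uniformly random order, converges in law to an a.s. nonzero process. Then condition (b) of Theorem 2 holds, and that process has the law of $SX^\theta$.

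**(Reg)** [AU, Theorems 1 and 2]. Let $\theta$ have infinite variation. For each fixed $u$, almost surely
$$\limsup_{v\uparrow u}\frac{X^\theta(u)-X^\theta(v)}{u-v}=\infty .$$
Almost surely $X^\theta$ has a unique minimum on the circle and is continuous there.

We also use the cycle lemma. It implies that there are $r(m-1)!$ plane forests with $r$ ordered trees on $m$ labelled vertices with prescribed degrees of sum $m-r$.

## 3. Distances in $T_d$

Put $\psi(z)=(1+z)e^{-z}$. Since $e^z\ge1+z+z^2/2+z^3/6$, we have $0\le\psi(z)\le(1+z^2/6)^{-1}$ for $z\ge-1$. Also $\psi(z)\ge e^{-z^2/2}$ for $z\ge0$. Define
$$G_\theta(r)=e^{-\sigma^2r^2/2}\prod_i\psi(\theta_ir),\qquad q_\theta(t)=1-t\int_0^\infty e^{-tr}G_\theta(r)\,dr .$$
The function $G_\theta$ is the familiar tail of a typical distance in the ICRT [CP]. It satisfies $e^{-r^2/2}\le G_\theta(r)\le(1+r^2/6)^{-1}$. Hence
$$1-q_\theta(t)\le4t,\qquad q_\theta(t)\le t^{-2},\qquad |tq_\theta'(t)|\le2.\tag{4}$$

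The next lemma is a standard spinal count.

**Lemma 5.** Let $V,V'$ be independent uniform vertices of $T_d$, and let $|V|$ be the height of $V$.

1. $\mathbb E|V|+1\le8n/s$.
2. If $s\to\infty$, $s/n\to0$ and $\theta(d)\to\theta$, then the probability that $V$ and $V'$ are connected at time $t>0$ tends to $q_\theta(t)$.

*Proof.* Choose distinct vertices $w=(w_1,\dots,w_h)$ to form a line starting at the root, and a child position at each. There are $\pi_w=\prod_j d_{w_j}$ choices of positions. The rest of the tree is a forest on $n-h$ vertices with $r_w=1+\sum_j a_{w_j}$ trees. By symmetry, each of these trees has mean size $(n-h)/r_w$. Therefore
$$\mathbb P(|V|=h)=\sum_w\pi_wr_w\frac{(n-h-1)!}{n!},\qquad \mathbb P(|V|\ge h)=\sum_w\pi_w\frac{(n-h)!}{n!}.$$
Since $\binom nh^{-1}=(n+1)\int_0^1u^h(1-u)^{n-h}du$, we get, for $0\le p\le1$,
$$\sum_{h\ge0}p^h\,\mathbb P(|V|\ge h)=(n+1)\int_0^1\prod_i\big(1+u(pd_i-1)\big)\,du.\tag{5}$$
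For $p=1$ the integrand is $e^{-u}\prod\psi(ua_i)\le(1+u^2s^2/6)^{-1}$. This gives part 1.

By contraction, a specified subtree with $m$ edges and specified child positions occurs in $T_d$ with probability $(n-m-1)!/(n-1)!$. Consider a path with interior vertices $w$, neither of whose endpoints is an ancestor of the other. There are $\pi_w(r_w-1)$ choices of its top vertex and child positions, and $(n-h)(n-h-1)$ choices of endpoints. So $V$ and $V'$ are joined by such a path of length $h+1$ with probability at most
$$\frac{n-h}{n}\sum_w\pi_w(r_w-1)\frac{(n-h-1)!}{n!}\le\mathbb P(|V|=h).$$
One of $V,V'$ is an ancestor of the other, or they coincide, with probability at most $2(\mathbb E|V|+1)/n\le16/s$. Thus the laws of $\operatorname{dist}(V,V')$ and $|V|+1$ are within $16/s$ in total variation.

It remains to find the limit of $1-\mathbb Ep^{|V|+1}$, which is $1-p$ times (5). Put $z_i=(pd_i-1)/s$ and $u=r/s$. The quantity becomes
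$$\frac{(1-p)(n+1)}s\int_0^se^{r\sum z_i}\prod_i\psi(rz_i)\,dr .$$
The prefactor tends to $t$. Also $\sum z_i\to-t$, $\sum z_i^2\to1$, $z_i\ge-1/s$, and the $j$th largest $z_i$ tends to $\theta_j$. As $\log\psi(z)=-z^2/2+O(|z|^3)$ near 0, the product tends to $G_\theta(r)$. Dominated convergence gives part 2. ∎

Every $\theta\in\Theta$ is a limit as in part 2. For large $m$, take

* vertices with $a_i=\lfloor m\theta_i\rfloor$, for $i\le\sqrt m$;
* $\lfloor(m^2-\sum_{i\le\sqrt m}a_i^2)/2\rfloor$ vertices with two children;
* $m^2$ vertices with one child;
* the required number of leaves.

Then $s^2=m^2+O(m^{3/2})$ and $n\ge m^2$.

## 4. The tree on a circle

Attach the clocks to the *slots* $(i,j)$, $j\le d_i$. The edge from $i$ to its $j$th child uses the clock of $(i,j)$. Let $d_i(t)$ be the number of slots of $i$ with clock greater than $t$.

The *Prim order* $v_1,\dots,v_n$ starts at the root. At each step it crosses the edge with the largest clock among those leaving the visited set.

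**Lemma 6** (cf. [BM]). Fix distinct clocks.

1. Taking the Prim order up to rotation is a bijection from trees to cyclic orders of $\{1,\dots,n\}$.
2. Each component at time $t$ is consecutive in the Prim order. Along it, the partial sums of $d_v(t)-1$ are nonnegative until the last vertex, where they equal $-1$.
3. A vertex $w$ precedes $v$ if and only if the first deleted edge on the path from $v$ to $w$ lies between $v$ and the root.

*Proof.* After $k$ steps there are $1+\sum_{j\le k}a_{v_j}$ unused slots, and this number is positive for $k<n$. Any ordering with this property comes from exactly one tree: put $v_{k+1}$ in the unused slot with the largest clock. By the cycle lemma, exactly one rotation of each cyclic order has the property.

A deleted edge is crossed only when no surviving edge leaves the visited set. While a component is explored, the number of such surviving edges is one plus the partial sum in part 2. This proves part 2.

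For part 3, take $t$ to be the deletion time of the edge in question. Its endpoints lie in the components of $v$ and $w$, and the component of the parent is explored first. ∎

Let $U_1,\dots,U_n$ be i.i.d. uniform on the circle and independent of the clocks. By Lemma 6, their cyclic order defines a copy of $T_d$ that is independent of the clocks.

Give vertex $i$ the arc $[U_{i^-},U_i)$, where $i^-$ is its cyclic predecessor. Let $V(x)$ be the vertex whose arc contains $x$. The arc lengths are Dirichlet$(1,\dots,1)$ and independent of the tree and clocks. So, for independent uniform points $x_1,\dots,x_k$, the vector $(V(x_j))_j$ is independent of the tree and clocks. It has uniform marginals and is within $O(k^2/n)$ in total variation of an i.i.d. sample.

Fix $t>0$. Each component corresponds to an arc, which we call a *block*. Let $K$ be the number of blocks, and put $\kappa=n(1-p)=pts$. With $N_i(u)=\lfloor u-U_i\rfloor+1$, define
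$$W(u)=\sum_i(d_i(t)-1)N_i(u),\qquad A(u)=\sum_ia_i(N_i(u)-u).$$
By Lemma 6, $I_W(u)=\inf_{v\le u}W(v)$ is constant on each block and drops by one from each block to the next.

We have $W(u)=pA(u)-\kappa u+R(u)$, where
$$R(u)=\sum_i(d_i(t)-pd_i)N_i(u)-(1-p)\sum_i(N_i(u)-u)-pu .$$
Let $\omega=\sup_{u\le v\le u+1}|R(v)-R(u)|$, which is at most $3\sup_{[0,1]}|R|$. Apply Doob's inequality to the first sum, given the $U_i$, and the Dvoretzky–Kiefer–Wolfowitz inequality to the second. Together with $R(1)=\kappa-K$, this gives
$$\mathbb E\omega^2\le C(1+\kappa),\qquad |K-\kappa|\le\omega.\tag{6}$$

Now let $X=X^\theta$, for any $\theta\in\Theta$, be defined on the same probability space, and put $\gamma=\|A/s-X\|_\infty$. Take uniform points $x,y$, independent of each other and of everything else. Lift them so that $x\le y<x+1$, and set
$$H=\frac{I_W(x)-I_W(y)}K,\qquad H'=\frac{I_t(x)-I_t(y)}t .$$
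Both lie in $[0,1]$. The event $\mathcal E=\{0<H<1\}$ says that $x$ and $y$ lie in different blocks. The event $\mathcal E'=\{0<H'<1\}$ says that $x\not\approx_ty$.

All four infima may be restricted to $[x-1,y]$. On that interval, $W-psf_t=p(A-sX)+R$ oscillates by at most $2\omega+2\kappa\gamma/t$. Hence $|KH-\kappa H'|\le2\omega+2\kappa\gamma/t$. With (6), this yields
$$\max(K,\kappa)\,|H-H'|\le3\omega+2\kappa\gamma/t.\tag{7}$$

**The canonical coupling.** For $\theta=\theta(d)$, build $X^\theta$ from the same $U_i$ for the vertices with $a_i>0$. Take $-b$ to be the bridge that (KMT) associates with the positions of the $L\le s^2$ leaves. Choosing $z=\sqrt s$ in (KMT) gives
$$\mathbb P(\gamma>Cs^{-1/2})\le Cs^{-1/2}.\tag{8}$$

A *decorated block* records the vertices of a block in order, their arc lengths, and the positions of $x$ and $y$ in the block if they lie there.

**Lemma 7.** Given the clocks and the set of decorated blocks, the cyclic order of the blocks is uniform. In particular, on $\mathcal E$, the integer $KH$ is conditionally uniform on $\{1,\dots,K-1\}$.

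*Proof.* The cyclic order of the vertices is uniform. It is independent of the clocks, the arc lengths, and the positions of $x,y$ relative to the arcs. Rearranging whole blocks preserves the partial-sum property of Lemma 6(2). That property determines the blocks, as the constancy intervals of $I_W$. So all $(K-1)!$ arrangements have the same decorated blocks and are equally likely. ∎

## 5. The two-point estimate

**Lemma 8.** For every $\theta$ and $t>0$, the variable $H'$ modulo 1 has law $q_\theta(t)\delta_0+(1-q_\theta(t))\mathrm{Leb}$. In particular,
$$\mathbb P(x\approx_ty)=q_\theta(t)=\mathbb E\cos(2\pi H').\tag{9}$$
If $\theta^{(m)}\to\theta$, the bridges can be coupled so that $X^{\theta^{(m)}}\to X^\theta$ a.s. In this coupling, for each $t>0$, their relations $\approx_t$ disagree at $(x,y)$ with probability tending to 0.

*Proof.* If $\theta^{(m)}\to\theta$, then (Kal) and Skorokhod's representation theorem give a.s. convergence of the bridges. The running infima converge locally uniformly, because their limit is continuous. So $H'_m\to H'$ a.s.

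Apply this with $\theta^{(m)}=\theta(d^{(m)})$, for degree sequences as in Lemma 5(2), and use the canonical couplings. Here $\kappa\to\infty$. By (6)–(8), $K\to\infty$ and $H_m-H_m'\to0$ in probability. Lemmas 5 and 7 now identify the law of $H'$ modulo 1, and (9) follows.

For a general sequence $\theta^{(m)}\to\theta$, the convergence $H_m'\to H'$ gives $\mathbb P(\mathcal E'\setminus\mathcal E_m')\to0$. By (9) it also gives $\mathbb P(\mathcal E'_m)\to\mathbb P(\mathcal E')$. Together these prove the last claim. ∎

Since $q_\theta$ is continuous, $\mathbb P(\tau_X(x,y)=t)=0$. So at a fixed time, $F^\theta(t)$ is a.s. the sequence of class lengths of $\approx_t$. By (4), $F^\theta(0)=(1,0,\dots)$ a.s.

Write $\varepsilon(t)=\mathbb P(\mathcal E\triangle\mathcal E')$.

**Proposition 9.** For any $\theta$ and any coupling with $\mathbb P(\gamma>\eta)\le\eta$,
$$\sup_{t>0}\varepsilon(t)\le C(s^{-1/2}+\eta).$$

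*Proof.* Lemma 5 gives $\mathbb P(\mathcal E)\le2(1-p)\mathbb E|V|\le16t$, and (4) gives $\mathbb P(\mathcal E')\le4t$. This settles the case $t\le1/s$.

For $t>1/s$ we have $\kappa\ge s\min(t,1)/2\ge1/2$. By Cauchy–Schwarz and (6),
$$\Gamma:=\mathbb E\Big[\mathbf 1_{\mathcal E\cup\mathcal E'}\Big(\frac{1+\omega}\kappa+\frac\eta t\Big)\Big]\le C\sqrt{\frac{\min(t,1)}\kappa}+20\eta\le C(s^{-1/2}+\eta).\tag{10}$$
On $\mathcal E$ we have $K\ge2$, so (6) gives the alternative
$$K-1\ge\kappa/4\quad\text{or}\quad 1\le2\omega/\kappa.\tag{11}$$

*Step 1: switching.* Put $J=K\min(H,1-H)$. On $(\mathcal E\setminus\mathcal E')\cap\{\gamma\le\eta\}$, inequality (7) gives $J\le3\omega+2\kappa\eta/t$.

On $\mathcal E$, remove the block of $y$ and reinsert it in a uniformly chosen one of the $K-1$ gaps between the other blocks. Denote the new quantities by tildes. By Lemma 7, the new configuration has the same law as the old one, up to rotation. Given the old configuration, $K\tilde H$ is uniform on $\{1,\dots,K-1\}$.

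The increment of $R$ over an interval is a constant times its length, plus fixed weights for the points $U_i$ that it contains. Cut the new circle at the two ends of the moved block and at its old location. An interval of length at most 1 splits into at most four pieces, and each piece is an interval of the old circle. Hence $\tilde\omega\le4\omega$. Therefore
$$\begin{aligned}
\mathbb P(\mathcal E\setminus\mathcal E')&\le\eta+\mathbb P\big(\mathcal E,\ \tilde J\le3\tilde\omega+2\kappa\eta/t\big)\\
&\le\eta+\mathbb E\Big[\mathbf 1_{\mathcal E}\min\Big(1,\frac{2(12\omega+2\kappa\eta/t)}{K-1}\Big)\Big]\le\eta+C\Gamma,
\end{aligned}$$
where the last step uses (11).

*Step 2: a Fourier coefficient.* The average of $\cos(2\pi j/K)$ over $1\le j<K$ is $-1/(K-1)$. So Lemma 7 gives
$$\mathbb E\cos(2\pi H)=1-\mathbb P(\mathcal E)-\mathbb E\big[\mathbf 1_{\mathcal E}/(K-1)\big].$$
Compare this with (9). Outside $\mathcal E\cup\mathcal E'$ both cosines equal 1. Using (7) and (11), we obtain
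$$|\mathbb P(\mathcal E)-\mathbb P(\mathcal E')|\le2\eta+C\Gamma .$$

Finally, $\varepsilon(t)=2\mathbb P(\mathcal E\setminus\mathcal E')+\mathbb P(\mathcal E')-\mathbb P(\mathcal E)$, and (10) completes the proof. ∎

## 6. Proof of Theorem 1

### 6.1 The bound (1)

Suppose that a class of mass $z$ is split into masses $z_1\ge z_2\ge\cdots$ with sum at most $z$. Then (cf. [BHJ, Lemma 4.1])
$$z^2-z_1^2+\sum_{j\ge2}z_j^2\le2z(z-z_1)\le2\Big(z^2-\sum_jz_j^2\Big).$$
Ranking does not increase $\ell^1$ distances. Comparing two partitions with their common refinement, we see that the $D$-distance between their ranked masses is at most twice the measure of the set of pairs on which they disagree. So the ranked block lengths $\hat F(t)$ satisfy
$$\mathbb ED(\hat F(t),F^\theta(t))\le2\varepsilon(t).$$

Given the tree and clocks, the length $\ell$ of a block with $m$ vertices has mean $m/n$ and variance at most $m/n^2$. By Cauchy–Schwarz, $\mathbb E|\ell^2-(m/n)^2|\le3m^{3/2}/n^2$. Summing over blocks gives
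$$\mathbb ED(F_d(t),F^\theta(t))\le2\varepsilon(t)+3n^{-1/2}.\tag{12}$$
In the canonical coupling, (8), Proposition 9 and $s\le n$ now give (1).

### 6.2 The bound (2)

**Lemma 10.** Consider any $\theta$ and any coupling as in §4. For $\delta>0$ and integers $k\ge1$, $M\ge0$, there is a random increasing homeomorphism $\lambda$ with $|\log(\lambda(t)/t)|\le\delta$ and
$$\mathbb E\sup_t\|F_d(\lambda(t))-F^\theta(t)\|_\infty\le C\Big(k^{-1/2}+n^{-1/2}+k^2\Big[\delta+e^{-M\delta}+\sum_{|j|\le M}\varepsilon(e^{j\delta})\Big]\Big).$$

*Proof.* Sample $k$ uniform points of the circle. Let $\Pi(t)$ and $\Pi'(t)$ be the partitions of the sample in the discrete and continuum models. Consider three events.

* The partitions agree at all grid times $e^{j\delta}$, $|j|\le M$. This fails with probability at most $k^2\sum_j\varepsilon(e^{j\delta})$.
* $\Pi'$ has one class at time $e^{-M\delta}$ and only singletons at time $e^{M\delta}$. By (4), this fails with probability at most $5k^2e^{-M\delta}$.
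* No grid cell contains two splitting times of $\Pi$.

To bound the third, condition on the tree and the sampled vertices. The subtree they span consists of at most $2k$ edge-disjoint segments between sampled vertices and branch points. Each splitting time is the least clock on one of these segments, and these minima are independent. For a segment of $m$ edges, the logarithm of the minimum has density $mz(1+z)^{-m-1}\le1$ at $\log t$, where $z=ts/n$. So the third event fails with probability at most $4k^2\delta$.

Suppose that all three events hold. In each cell, $\Pi$ either stays constant or splits one class in two. The monotone process $\Pi'$ has the same values at both ends of the cell, so it does the same. Almost surely no split occurs at a grid time. We can therefore choose $\lambda$ fixing the grid, equal to the identity outside its range, and such that $\Pi\circ\lambda=\Pi'$. If one of the events fails, take $\lambda$ to be the identity.

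All classes in both models are arcs. Uniformly over arcs, length differs from sample frequency by an error of mean $O(k^{-1/2})$. It differs from the proportion of the $U_i$ in the arc by an error of mean $O(n^{-1/2})$. Ranking does not increase $\ell^\infty$ distances, so the lemma follows. ∎

In the canonical coupling, take $\delta=s^{-1/4}$, $M=\lceil\delta^{-1}\log s\rceil$ and $k=\lceil s^{2/21}\rceil$. The bound is at most $C(s^{-1/21}+s^{-5/84}(1+\log s))$, which proves (2).

### 6.3 Sharpness

Let $[g,g']$ be a maximal constancy interval of $I_t$. Since $I_t(u)>I_t(g)$ for $u<g$ and there are no negative jumps,
$$f_t(g-)=I_t(g),\qquad\text{and so}\qquad t(g'-g)\le X(g'-)-X(g-).\tag{13}$$

Suppose that $\theta=(\theta_1,0,\dots)$ with $\theta_1>0$. Then a.s.
$$\Big|F_1^\theta(t)-\frac{\theta_1}{\theta_1+t}\Big|\le\frac{2\sigma\|b\|_\infty}{\theta_1+t}.\tag{14}$$
The upper bound on $F_1^\theta(t)$ follows from (13). For the lower bound, $f_t$ stays at or above $f_t(U_1-)$ for a time at least $(\theta_1-2\sigma\|b\|_\infty)/(\theta_1+t)$ after the jump.

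Take the star $d=(n-1,0,\dots,0)$. Then $s/n$ and $\theta_1$ are $1+O(1/n)$, and $\sigma\sim n^{-1/2}$. Also $nF_{d,1}(t)$ has law $1+\mathrm{Bin}(n-1,p)$. With $p_0=1/(1+t)$, we get
$$\sqrt n\,\mathbb E|F_{d,1}(t)-p_0|\to\sqrt{2p_0(1-p_0)/\pi},\qquad\limsup\sqrt n\,\mathbb E|F^\theta_1(t)-p_0|\le2p_0\,\mathbb E\|b\|_\infty .$$
Fix $t$ so large that the first constant exceeds the second. Then every coupling has $\mathbb E|F_{d,1}(t)-F_1^\theta(t)|\ge cn^{-1/2}$ for large $n$.

Finally, $D\ge F_{d,1}|F_{d,1}-F_1^\theta|$, and $F_{d,1}(t)\ge p_0/2$ outside an event of exponentially small probability. So $\mathbb ED\ge cs^{-1/2}$ for large $n$. This completes the proof of Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Lemma 11.** The following hold almost surely.

1. If $\theta$ has infinite variation, then $\sum_iF_i^\theta(t)=1$ for all $t$. Otherwise $\sum_iF_i^\theta(t)\le\|\theta\|_1/(\|\theta\|_1+t)$.
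2. $tF_i^\theta(t)\to\theta_i$ as $t\to\infty$, for each $i$.

*Proof.* In the infinite variation case, (Reg) shows that a fixed $u$ a.s. satisfies $f_t(u)>I_t(u)$. Such a point lies in a nontrivial constancy interval. Fubini's theorem and monotonicity in $t$ give total mass 1.

In the other case, (13) says that the jumps in $[g,g')$ sum to at least $(\|\theta\|_1+t)(g'-g)$. Summing over one period proves the bound.

For part 2, (13) shows that all constancy intervals have length at most $2\|X\|_\infty/t$. Fix $\epsilon>0$. Since $X$ is càdlàg, for large $t$ the right side of (13) exceeds the largest jump in $[g,g')$ by at most $\epsilon$. Hence $\limsup tF_i^\theta(t)\le\theta_i$.

Conversely, suppose that $\theta_i>\epsilon$. By right-continuity, for large $t$ and each $j\le i$, the function $I_t$ is constant on $[U_j,U_j+(\theta_j-\epsilon)/t]$. These intervals eventually lie in different classes. Hence $\liminf tF_i^\theta(t)\ge\theta_i-\epsilon$. ∎

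**Proof of Theorem 2.** Note that $s_n\to\infty$ in probability. Put $S_n=s_n/B_n$, so that $F_n=F_{d^{(n)}}(\cdot/S_n)$.

First let $d^{(n)}$ be deterministic, with $\theta^{(n)}\to\theta$. Glue the canonical coupling to the coupling of $X^{\theta^{(n)}}$ with $X^\theta$ from Lemma 8. The disagreement probability between the tree and $X^\theta$ then tends to 0 for each $t>0$. In Lemma 10, let $n\to\infty$, then $M\to\infty$, then $\delta\to0$, and then $k\to\infty$. This shows that $F_{d^{(n)}}\Rightarrow F^\theta$.

For random degrees, Skorokhod's representation theorem and conditioning give
$$(S_n,\theta^{(n)})\Rightarrow(S,\theta)\text{ in }[0,\infty]\times\Theta\quad\Longrightarrow\quad(S_n,F_{d^{(n)}})\Rightarrow(S,F^\theta).\tag{15}$$
With Lemma 11(2), this proves that (b) implies (a) and identifies the limit.

Now assume (a). Let $(S,\theta)$ be a subsequential limit in the compact space $[0,\infty]\times\Theta$, and realize (15) almost surely. For each $t>0$, the largest mass $F_{n,1}(t)$ tends to 1 on $\{S=\infty\}$ and to 0 on $\{S=0\}$. So, for all but countably many $t>0$,
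$$\mathbb P(S=\infty)\le\mathbb P(F_1(t)\ge\tfrac12),\qquad\mathbb P(S=0)\le\mathbb P(F_1(t)\le\tfrac12).$$
Let $t\to\infty$ in the first bound and $t\to0$ in the second, using $F_1(0)=1$. This shows that $0<S<\infty$ a.s. Hence $F$ has the law of $F^\theta(\cdot/S)$.

To obtain (b), it remains to show that this law determines that of $(S,\theta)$. By Lemma 11(2), the sequence $\beta=(S\theta_i)_i$ is a function of $F$. Put $\zeta=S^2\sigma^2$. By (9), for bounded Borel $\phi$,
$$\mathbb E\big[\phi(\beta)(1-\|F(t)\|_2^2)\big]=t\int_0^\infty e^{-tr}\,\mathbb E\Big[\phi(\beta)e^{-\zeta r^2/2}\prod_i\psi(\beta_ir)\Big]dr .$$
By uniqueness of Laplace transforms, the law of $F$ determines the inner expectation for every $r$. The product is positive and depends only on $\beta$, so $\mathbb E[e^{-\zeta r^2/2}\mid\beta]$ is determined. Thus the law of $(\beta,\zeta)$ is determined. Since $S^2=\zeta+\sum\beta_i^2$, so is the law of $(S,\theta)$.

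Finally, convergence in $\mathbb D(\mathbb R_+,\ell^1)$ forces the limit to have total mass 1. By Lemma 11(1), this requires infinite variation a.s. Conversely, in the infinite variation case all values of $F$ have sum 1. So do its left limits, because partial sums decrease in time. On sequences of sum 1, the $\ell^1$ and $\ell^2$ topologies agree by Scheffé's lemma, and hence so do the corresponding Skorokhod topologies. ∎

**Proof of Corollary 3.** Given its degrees, $T_n$ is uniform. The multiset of degrees is that of $n$ i.i.d. variables with law $\mu$, conditioned on having sum $n-1$.

*Part 1.* The proportion of leaves converges in probability to a positive constant [J, Theorem 7.11]. Now use (15) and the compactness of $[0,\infty]\times\Theta$.

*Part 2.* With $B_n$ as in [BH], the rescaled conditioned walk converges to the stable bridge [Du, §4], which has infinite variation. Apply (Kal) and Theorem 2. The survival probability $1-tB_n/n$ used in [BH] corresponds to our time $t/(1-tB_n/n)$. This tends to $t$ locally uniformly.

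*Part 3.* In the critical case, let $Y_1,Y_2,\dots$ be i.i.d., with $Y_1+1$ of law $\mu$. Choose $c_n$ with $n\mathbb P(Y_1\ge c_n)\to1$, and put $B_n=n\mathbb E[Y_1;Y_1>c_n]$. Then $c_n=o(B_n)$ and $\sum_{i<n}Y_i=-B_n+O_{\mathbb P}(c_n)$; see [KR].

The total variation approximation of the Łukasiewicz path in [KR] shows that the multiset of the $a_i$ is within $o(1)$ in total variation of
$$\Big\{Y_1,\dots,Y_{n-1},\,-1-\sum_{i<n}Y_i\Big\}.$$
The tail of $Y_1^2$ is regularly varying with index $-1/2$, so $\sum_{i<n}Y_i^2=O_{\mathbb P}(c_n^2)$.

In the subcritical case, put $B_n=(1-\sum k\mu(k))n$. The largest degree is asymptotic to $B_n$ and the second largest is $o(n)$, in probability [Ko, Theorem 1]. The degrees other than the largest therefore contribute $o_{\mathbb P}(n^2)$ to $s_n^2$.

In both cases (b) holds with $S=1$ and $\theta=(1,0,\dots)$. By (14) and Lemma 11(1), $F^\theta(t)=(1/(1+t),0,\dots)$. The convergence is uniform in $t$ because this limit is continuous and tends to 0, and $F_{n,1}$ is monotone.

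*Part 4.* Call a degree sequence *good* if $\max d_i\le n^{1/9}$ and $|s^2-v^2n|\le n^{3/4}$. Before conditioning, these conditions fail with probabilities $O(n^{-7/9})$ and $O(n^{-1})$, by Markov's inequality with 16th and 4th powers. The conditioning event has probability at least $cn^{-1/2}$ by the local limit theorem. So $d^{(n)}$ is good with probability $1-O(n^{-5/18})$.

Fix a good sequence, with $n_k$ vertices of degree $k$. Apply (KMT) separately to each degree class, obtaining independent bridges $b_k$. Then $X=s^{-1}\sum_k(k-1)\sqrt{n_k}\,b_k$ is a Brownian bridge. With probability $1-O(1/n)$,
$$\gamma\le Cs^{-1}n^{2/9}\log n=O(n^{-1/4}).$$
Proposition 9 and (12), with $\theta=0$, give $\sup_t\mathbb ED(F_n(t),F^0(t/S_n))=O(n^{-1/4})$. By §6.1 and (4),
$$\mathbb ED(F^0(t/S_n),F^0(t))\le2|q_0(t/S_n)-q_0(t)|\le4|\log S_n|=O(n^{-1/4}).$$
The triangle inequality finishes the proof. ∎

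## 8. Proof of Theorem 4

In both cases there are trees $T_n$ satisfying (b), with $B_n/n\to0$ and $X=SX^\theta$ in law, which have the following property. The distances between the root and $k$ uniform vertices, multiplied by $B_n/n$, converge jointly in law to those between $\rho$ and $k$ independent $\nu$-samples. For stable trees this follows from [Du, Theorem 3.1]. For ICRTs, take the degree sequences of §3 and use [BR, Theorem 1.1]; the stick-breaking proof there (§§2–3) includes the root. In both cases $\nu$ has no atoms.

For a sample $V_1,V_2,\dots$ from a tree with cuts, consider the array
$$\mathcal A=\big(\tau(V_i,V_j),\ \mathbf 1\{V_i\prec V_j\}\big)_{i\ne j}.$$
We compute the finite-dimensional limit of the array $\mathcal A_n$ of $T_n$ in two ways.

**Step 1: through the tree.** This is the sampling argument of [AP98]. For nonempty $Z\subseteq\{1,\dots,k\}$, consider the part of the tree whose sampled descendants are exactly the $V_i$ with $i\in Z$. Its length is a continuous function of the rooted distance matrix.

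The first cut times of these parts are conditionally independent. Since $B_n/n\to0$, they converge to exponential variables whose rates are the limiting lengths. The array is an a.s. continuous function of these times, because the limiting sample points are distinct. Hence $\mathcal A_n\Rightarrow\mathcal A_{\mathcal T}$.

**Step 2: through the circle.** Use the coupling from the proof of (15), and sample the vertices as $V(x_i)$. The disagreement probabilities tend to 0 at every time. So the separation times of the sampled vertices converge in probability to $\tau_X(x_i,x_j)$.

Let $u_n$ be the left end of the arc of the root. By Lemma 6(3), $\prec$ is the order of the arcs starting from $u_n$. The partial sums of the $a_i$ in Prim order are nonnegative before the last step. Thus $A(u)-u\ge A(u_n)-u_n$ on $[u_n,u_n+1)$, and so $u_n$ minimizes $A$.

We have $A/s_n\to X^\theta$ in probability in $\mathbb D[0,1]$. By (Reg), it follows that $u_n\to u_*$ in probability. Put $y_i=x_i-u_*$ modulo 1. These points are i.i.d. uniform and independent of $X^{\rm exc}$. Comparing with Step 1,
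$$\mathcal A_{\mathcal T}\overset{d}{=}\big(\tau_{X^{\rm exc}}(y_i,y_j),\ \mathbf 1\{y_i<y_j\}\big)_{i\ne j}.\tag{16}$$

**Step 3: the array determines the excursion.** Write $e=X^{\rm exc}$. We claim that at every continuity point $y\in(0,1)$,
$$e(y)=\int_0^y\tau_e(z,y)\,dz.\tag{17}$$
The function
$$\varphi(t)=f_t(y)-I_t(y)=\sup_{0\le z\le y}\big(e(y)-e(z)-t(y-z)\big)$$
is convex and Lipschitz, with $\varphi(0+)=e(y)$ and $\varphi(\infty)=0$.

Let $g_t\in[0,y]$ be the left end of the maximal constancy interval of $I_t$ containing $y$. By (13),
$$\varphi(t')\ge e(y)-e(g_t-)-t'(y-g_t)\qquad\text{for all }t'>0,$$
with equality at $t'=t$. Hence, for almost every $t$,
$$-\varphi'(t)=y-g_t=\mathrm{Leb}\{z\in(0,y):z\approx_ty\}.$$
Integrating over $t$ proves (17).

Write $\tau_{ij}$ and $j\prec i$ for the entries of the right side of (16). The law of large numbers and (17) give, almost surely,
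$$y_i=\lim_k\frac1k\#\{j\le k:j\prec i\},\qquad e(y_i)=\lim_k\frac1k\sum_{j\le k,\ j\prec i}\tau_{ij}.\tag{18}$$
The $y_i$ are dense and $e$ is right-continuous. So $e$ and $(y_i)$ are measurable functions of the array.

**Step 4: transfer to the tree.** Apply the same measurable functions to $\mathcal A_{\mathcal T}$. By (16), we obtain a copy $e$ of $X^{\rm exc}$ and i.i.d. uniform points $y_i$, independent of $e$. They satisfy (18), and $\tau(V_i,V_j)=\tau_e(y_i,y_j)$ for all $i\ne j$.

The function $e$ is unchanged by finite permutations of the sample. By the Hewitt–Savage law, applied conditionally on the tree and its cuts, $e$ is a.s. a function of the tree and its cuts alone.

By the law of large numbers on $\mathcal T$, the two limits in (18) equal
$$\nu\{w:w\prec V_i\}\qquad\text{and}\qquad\int_{\{w\prec V_i\}}\tau(V_i,w)\,\nu(dw).$$
This proves (3). Since the $y_i$ are i.i.d. uniform, the map $v\mapsto\nu\{w:w\prec v\}$ sends $\nu$ to Lebesgue measure. So (3) determines $e$ almost everywhere, and hence everywhere by right-continuity.

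For each rational $t$, the two fragmentations induce the same partition of the sample, so their ranked masses agree a.s. Both are right-continuous in $t$, because $\{\tau>t\}$ is the increasing union of the relations $\{\tau>t'\}$ as $t'\downarrow t$. They therefore agree for all $t$. ∎
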